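\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Ar}{\mathscr{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem*{theoN}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}
\newtheorem*{ques}{Question}

\title[Orbifold cotangent bundles along hyperplane arrangements]
{Orbifold cotangent bundles along hyperplane arrangements;\\
Noguchi's example seen from the Grassmannian of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Darondeau and Rousseau proved that, along \(\binom{n+2}{2}\) or more
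hyperplanes of \(\PP^n\) in general position with respect to hyperplanes and
to quadrics, the logarithmic cotangent bundle is ample modulo boundary, and so
is the orbifold cotangent bundle for multiplicities at least \(2n+2\). We give
a single short proof of both statements. The required symmetric differentials
are wedge products of sections of a vector bundle on the Grassmannian of
lines, and the assumption on quadrics says directly that these sections
generate the bundle. Replacing quadrics by hypersurfaces of higher degree, the
same proof reaches every multiplicity \(m\geq2\).
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection*{Quasi-positivity along hyperplane arrangements}
In dimension at least two, the residues along the boundary prevent a
logarithmic cotangent bundle from being ample. For applications to
hyperbolicity, it is enough that ampleness fail only over the boundary. The
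failure of ampleness of a line bundle \(\xi\) is recorded by its
\emph{augmented base locus}
\[
  \BB_+(\xi):=\bigcap_{q\geq1}\BB(q\xi-A),
\]
where \(\BB\) is the stable base locus and \(A\) is any ample line bundle. The
cotangent bundle of a pair is \emph{ample modulo boundary} when the augmented
base locus of its Serre line bundle lies over the boundary (see
\S\ref{se:positivity} for orbifold pairs).

Let \(\PP^n\) be the space of lines in \(V:=\C^{n+1}\), and let \(\Ar\) be an
arrangement of hyperplanes \(H_i=(\ell_i=0)\), for \(i=1,\dots,d\). The forms
\(\ell_i\in V^\vee\) define the \emph{dual points} of \(\Ar\). The arrangement
is in \emph{general position with respect to hyperplanes} if \(\sum H_i\) has
normal crossings, and \emph{with respect to quadrics} if no quadric contains
\(\binom{n+2}{2}\) of the dual points. The first example goes back
to~\cite{Nog86}; we quote it as reformulated in~\cite{DR24}.

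\begin{theoN}[Noguchi]
Six or more lines of \(\PP^2\), in general position with respect to
hyperplanes and to quadrics, have a logarithmic cotangent bundle that is ample
modulo boundary.
\end{theoN}

Brotbek and Deng~\cite{BD18} found examples in every dimension, with boundary
components of large degree. Darondeau and Rousseau~\cite[Theos.~A and~B]{DR24}
then extended Noguchi's theorem to \(\PP^n\) and to Campana's orbifolds, by
two separate arguments. In the logarithmic case, they compute the rank of the
Jacobian of a Kodaira map, and apply a structure theorem for augmented base
loci. In the orbifold case, they pass to a complete intersection of Fermat
hypersurfaces and glue determinants from chart to chart by Cramer's rule,
after Brotbek~\cite{Bro16}. They then locate the common zeros of these
determinants by a matrix factorization and another rank computation.

D\'erand~\cite{Der24} later approached the logarithmic case through Nakamaye's
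theorem and the jumping lines of the logarithmic cotangent bundle. She found
that only quadrics of rank at most \(4\) matter, so that \(4n-2\) general
hyperplanes suffice for \(n\geq2\). She also states an orbifold version, for
multiplicities at least \(2n\).

\subsection*{Main results of the paper}
Our purpose is to give a short proof of the theorem of Darondeau and Rousseau.
It works under D\'erand's weaker condition on quadrics at no extra cost.

\begin{theoA}[Darondeau--Rousseau]
Let \(\Ar\) consist of \(d\geq\binom{n+2}{2}\) hyperplanes of \(\PP^n\), in
general position with respect to hyperplanes and to quadrics. If all
multiplicities satisfy \(2n+2\leq m_i\leq\infty\), then the cotangent bundle
of \(\big(\PP^n,\sum(1-1/m_i)H_i\big)\) is ample modulo boundary.

The assumptions on \(d\) and on quadrics can be replaced by the following one:
no quadric of rank at most \(4\) contains all the dual points.
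\end{theoA}

The logarithmic statement is the case where all \(m_i\) are infinite. The idea
is to work with symmetric differentials whose vanishing on a tangent vector
depends only on the line that this vector spans. They come from the
Grassmannian of lines, where they are globally defined from the outset, and
where the absence of common zeros restates the assumption on quadrics. Hence
there is nothing to glue and no matrix whose rank has to be found. Fermat
covers and Kodaira maps are not needed, and augmented base loci enter only
through their definition.

Producing explicit differentials for low multiplicities is pointed out as a
difficulty in~\cite{DR24}. With the present proof, it only takes a change of
one exponent.

\begin{theoB}
Let \(k,m\geq2\) be integers with \((k-1)(m-1)>2n\). Let \(\Ar\) be in general
position with respect to hyperplanes, and assume that no hypersurface of
degree \(k\) contains all its dual points. If all \(m_i\geq m\), then the
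cotangent bundle of \(\big(\PP^n,\sum(1-1/m_i)H_i\big)\) is ample modulo
boundary.
\end{theoB}

\begin{theoC}
For \(k\), \(m\) and \(\Ar\) as in Theorem~B, the Fermat cover of \(\Ar\) with
ramification \(m\) is Kobayashi-hyperbolic.
\end{theoC}

For \(k=2\), Theorem~C gives back~\cite[Theo.~D]{DR24}. For \(k>2\), we have
not found these two statements in the literature; see~\cite{GU20} for related
hyperbolic surfaces. We do not recover D\'erand's bound \(2n\) from quadrics
alone. Nor do we revisit the independent bigness
criterion~\cite[Theo.~C]{DR24}.

\subsection*{Origin of the ingredients}
The hypersurfaces of the Grassmannian used for Theorem~A are the
\emph{monoidal complexes} of \(2n+1\) points of Dolgachev and
Kapranov~\cite[Sect.~4]{DK93}. These authors introduced them to describe
jumping lines, and observed that they contain the lines lying in the
hyperplanes. The relevance of~\cite{DK93} to ampleness modulo boundary was
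noticed by D\'erand. Lemma~\ref{lemm:division} is an orbifold form of a device
of Vojta~\cite{Voj00}, developed by Garc\'ia-Fritz and by Garc\'ia-Fritz and
Urz\'ua (see~\cite{GU20}): a symmetric differential acquires extra vanishing
on a cover branched along its integral hypersurfaces. The plan of exhibiting
negatively twisted differentials without common zeros is that of~\cite{DR24}.
What we add is the observation that the first two ingredients carry out this
plan almost without computation.

\subsection*{Organization of the paper}
In \S\ref{se:positivity}, we recall the definitions and prove two elementary
lemmas. In \S\ref{se:main}, we prove Theorem~A. The last two sections are
complements: \S\ref{se:low} contains the proof of Theorem~B, and
\S\ref{se:hyp} that of Theorem~C.

\section{Positivity of orbifold cotangent bundles}
\label{se:positivity}

\subsection{Orbifold differentials}
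Let \(X:=\PP^n\), assume that \(D:=\sum H_i\) has normal crossings, and let
\(\Delta:=\sum(1-1/m_i)H_i\), with \(m_i\in\Q_{\geq1}\cup\{\infty\}\). We
follow the conventions of~\cite{CP19,DR24}.

Let \(\pi\colon Y\to X\) be any \emph{adapted cover}. We only need to know
that \(\pi\) is finite and Galois, that \(Y\) is smooth and projective, and
that the divisors \(\pi^*H_i/m_i\) are integral. Near a point of \(X\),
trivialize \(\OO(1)\) and take centered coordinates \(z_1,\dots,z_n\) that
include the \(\ell_i\) vanishing at this point. Put \(\mu_j:=m_i\) if
\(z_j=\ell_i\), and \(\mu_j:=1\) for the other coordinates. The functions
\(z_j^{1/\mu_j}\) exist locally on \(Y\), and the \emph{orbifold cotangent
bundle} \(\Omega(\pi,\Delta)\subseteq\pi^*\Omega_X(\log D)\) is the vector
bundle with local frame
\[
  \eta_j:=z_j^{1/\mu_j}\,\frac{\dd z_j}{z_j}\qquad(j=1,\dots,n).
\]
It contains \(\pi^*\Omega_X\), with equality over \(X\setminus D\). If all
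\(m_i\) are infinite, one can take \(\pi=\mathrm{id}\), and one gets
\(\Omega_X(\log D)\).

The sheaf \(S^{[N]}\Omega(X,\Delta)\) consists of the sections of
\(S^N\Omega_X(\log D)\) whose pullback lies in \(S^N\Omega(\pi,\Delta)\). A
global section of \(S^{[N]}\Omega(X,\Delta)\otimes\OO(t)\) will be called an
\emph{orbifold differential of degree \(N\) and twist \(t\)}. These
differentials form a bigraded ring, which contains the holomorphic ones.

\begin{lemm}
\label{lemm:division}
Let \(\sigma\in H^0(X,S^\delta\Omega_X\otimes\OO(t))\) vanish on the vectors
tangent to \(H_i\), for each \(i\) in a set \(I\). If \(m\geq1\) is an integer
with \(m\leq m_i\) for all \(i\in I\), then
\[
  \frac{\sigma^m}{\prod_{i\in I}\ell_i^{\,m-1}}
\]
is an orbifold differential of degree \(m\delta\) and twist \(mt-(m-1)|I|\).
\end{lemm}

\begin{proof}
Take local coordinates as above. Let \(z_1,\dots,z_p\) be those \(\ell_i\),
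\(i\in I\), that vanish at the origin; the others are units. For each
\(j\leq p\), setting \(z_j=\dd z_j=0\) kills \(\sigma\), so every monomial in
the Taylor expansion of \(\sigma\) is divisible by \(z_j\) or by \(\dd z_j\).
Thus \(\sigma\) lies in the ideal \(\prod_{j\leq p}(z_j,\dd z_j)\) of
\(\C\{z\}[\dd z]\), and \(\sigma^m\) lies in
\(\prod_{j\leq p}(z_j,\dd z_j)^m\). It remains to note that for
\(0\leq b\leq m\),
\[
  \frac{z_j^{m-b}\,(\dd z_j)^b}{z_j^{m-1}}=z_j^{1-b/\mu_j}\,\eta_j^b,
\]
where the exponent \(1-b/\mu_j\) is nonnegative because \(b\leq m\leq\mu_j\).
\end{proof}

\subsection{Ampleness modulo boundary}
Let \(Y':=\PP(\Omega(\pi,\Delta))\) be the bundle of rank one quotients, and
let \(\xi:=\OO_{Y'}(1)\). Ampleness modulo boundary has two formulations
in~\cite{DR24}:
\begin{enumerate}
\item[(i)] the locus \(\BB_+(\xi)\subseteq Y'\) lies over \(D\);
\item[(ii)] for each \(x\notin D\), there are \(N,t>0\) such that
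  \(S^{[N]}\Omega(X,\Delta)\otimes\OO(-t)\) is generated at \(x\) by its
  global sections.
\end{enumerate}
They are shown there to be equivalent. In order not to rely on this, we check
the following standard criterion for both.

\begin{lemm}
\label{lemm:criterion}
Suppose that some orbifold differentials \(\omega_I\), of degree \(e>0\) and
twist \(-1\), have no common zero among the nonzero tangent vectors of
\(X\setminus D\). Then \textup{(i)} and \textup{(ii)} hold.
\end{lemm}

\begin{proof}
(i) Let \(h\) be the pullback of \(\OO(1)\) to \(Y'\). The \(\omega_I\) give
sections of \(e\xi-h\) with no common zero over \(X\setminus D\). As \(\pi\)
is finite, \(A:=\xi+bh\) is ample for some integer \(b>0\). Then
\((be+1)\xi-A=b(e\xi-h)\) has no base point over \(X\setminus D\).

(ii) By the Nullstellensatz, the ideal generated by the polynomials
\(\omega_I(x)\) on \(T_xX\) contains all forms of degree at least \(s\), for
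some \(s\). By induction on \(j\), the forms of degree \(s+je\) are therefore
spanned by the products \(g\,\omega_{I_1}(x)\cdots\omega_{I_j}(x)\) with
\(\deg g=s\). Since \(\Omega_X(2)\) is globally generated, \(g\) is the value
at \(x\) of a holomorphic differential of twist \(2s\). Each product is thus
the value of an orbifold differential of twist \(2s-j\). Take \(j=2s+1\).
\end{proof}

\section{Ampleness modulo boundary of the logarithmic and orbifold cotangent
bundles}
\label{se:main}

We now prove Theorem~A. If \(d\geq\binom{n+2}{2}\) and \(\Ar\) is in general
position with respect to quadrics, then no quadric at all contains the dual
points. So the statement to be proved is the following.

\begin{theoA}
Assume that \(D\) has normal crossings, that no quadric of rank at most \(4\)
contains all the dual points, and that \(2n+2\leq m_i\leq\infty\) for all
\(i\). Then the cotangent bundle of \((\PP^n,\Delta)\) is ample modulo
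boundary.
\end{theoA}

\begin{proof}
(1) \emph{Sections on the Grassmannian.}
Let \(G\) be the Grassmannian of lines of \(\PP^n\), that is, of planes
\(L\subseteq V\). Its quotient bundle \(\QQ\) has fibers \(V/L\), rank
\(n-1\), and determinant the Pl\"ucker line bundle \(\OO_G(1)\). Consider the
vector bundle
\[
  \FF:=\ker\big(S^2V\otimes\OO_G\twoheadrightarrow S^2\QQ\big).
\]
It satisfies
\[
  \operatorname{rank}\FF=\binom{n+2}{2}-\binom{n}{2}=2n+1,
  \qquad
  \det\FF^\vee\simeq\det S^2\QQ\simeq\OO_G(n).
\]
The fiber \(\FF_L=L\cdot V\) is the space of quadratic forms on \(V^\vee\)
that vanish on \(L^\perp\). These forms have rank at most \(4\), since
\(\dim L=2\). Evaluation \(q\mapsto q(\ell_i)\) defines a global section
\(\varepsilon_i\) of \(\FF^\vee\), and two facts are immediate.
\begin{itemize}
\item If the line \(L\) lies in \(H_i\), then \(\ell_i\in L^\perp\), so
  \(\varepsilon_i\) vanishes at \(L\).
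\item By assumption, no nonzero \(q\in\FF_L\) vanishes at all the \(\ell_i\),
  so the \(\varepsilon_i\) span every fiber of \(\FF^\vee\).
\end{itemize}
Consequently, the sections
\[
  P_I:=\bigwedge_{i\in I}\varepsilon_i\ \in H^0(G,\OO_G(n)),
  \qquad I\subseteq\{1,\dots,d\},\quad|I|=2n+1,
\]
have no common zero, and \(P_I\) vanishes on the lines contained in \(H_i\),
for each \(i\in I\).

\smallskip
(2) \emph{Holomorphic differentials.}
Let \(\gamma\colon\PP(\Omega_X)\to G\) send a tangent direction to the line
that it spans. The Pl\"ucker coordinates of \(\gamma\) are the forms
\(Z_a\,\dd Z_b-Z_b\,\dd Z_a\), which generate \(\Omega_X(2)\). So
\(\gamma^*\OO_G(1)\) is the Serre line bundle of \(\Omega_X(2)\), and
\[
  \sigma_I:=\gamma^*P_I\ \in H^0\big(X,S^n\Omega_X\otimes\OO(2n)\big).
\]
By~(1), the \(\sigma_I\) have no common zero among nonzero tangent vectors.
Moreover, \(\sigma_I\) vanishes on the vectors tangent to \(H_i\) for
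\(i\in I\), because such vectors span lines contained in \(H_i\).

\smallskip
(3) \emph{Orbifold differentials.}
By Lemma~\ref{lemm:division} with \(m=2n+2\),
\[
  \omega_I:=\frac{\sigma_I^{\,2n+2}}{\prod_{i\in I}\ell_i^{\,2n+1}}
\]
is an orbifold differential of twist \(2n(2n+2)-(2n+1)^2=-1\). Over
\(X\setminus D\), it has the same zeros as \(\sigma_I\).
Lemma~\ref{lemm:criterion} concludes the proof.
\end{proof}

\begin{rema}
In Noguchi's example, \(G\) is the dual plane and \(P_I\) is the equation of
the conic through five of the six dual points. Step~(1) says that the six
conics obtained in this way have no common point.
\end{rema}

\section{Ampleness modulo boundary with low multiplicities}
\label{se:low}

The bound \(2n+2\) came from comparing the rank of \(\FF\) with its degree.
The comparison becomes more favorable for higher symmetric powers.

\begin{theoB}
Let \(k,m\geq2\) be integers with \((k-1)(m-1)>2n\). Assume that \(D\) has
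normal crossings, that no hypersurface of degree \(k\) contains all the dual
points, and that \(m_i\geq m\) for all \(i\). Then the cotangent bundle of
\((\PP^n,\Delta)\) is ample modulo boundary.
\end{theoB}

\begin{proof}
Take \(\FF:=\ker(S^kV\otimes\OO_G\to S^k\QQ)\). Its fiber at \(L\) is the
space of forms of degree \(k\) on \(V^\vee\) that vanish on \(L^\perp\). One
has \(\det\FF^\vee\simeq\det S^k\QQ\simeq\OO_G(\delta)\), where
\(\delta:=\binom{n+k-2}{k-1}\). By Pascal's rule, the rank of \(\FF\) is
\[
  r=\binom{n+k}{k}-\binom{n+k-2}{k}
   =\binom{n+k-1}{k-1}+\delta
   =\frac{\delta}{n}\,(2n+k-1).
\]
Steps (1) and (2) above apply unchanged, with \(|I|=r\). They give sections
\(\sigma_I\) of \(S^\delta\Omega_X\otimes\OO(2\delta)\) with no common zero
among nonzero tangent vectors, such that \(\sigma_I\) vanishes on the vectors
tangent to \(H_i\) for \(i\in I\). Lemma~\ref{lemm:division} turns them into
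orbifold differentials of twist
\[
  2m\delta-(m-1)r=\frac{\delta}{n}\big(2n-(k-1)(m-1)\big)<0.
\]
Multiplying by a power of \(\ell_1\), we get orbifold differentials
\(\omega_I\) of twist \(-1\), to which Lemma~\ref{lemm:criterion} applies.
\end{proof}

\begin{rema}
The assumptions on \(\Ar\) hold for \(d\geq\binom{n+k}{n}\) general
hyperplanes. In particular, multiplicity \(2\) is enough for
\(\binom{3n+2}{n}\) general hyperplanes.
\end{rema}

\begin{ques}
For multiplicity \(2\), can the number of hyperplanes be taken polynomial
in~\(n\)?
\end{ques}

\section{Application to complex hyperbolicity}
\label{se:hyp}

Embed \(\PP^n\) in \(\PP^{d-1}\) by \([\ell_1:\dots:\ell_d]\). The
\emph{Fermat cover} \(\pi\colon Y\to\PP^n\) with ramification \(m\) is its
preimage under \([w_i]\mapsto[w_i^m]\). Locally, \(\pi\) extracts \(m\)-th
roots of the coordinates that define \(D\). Hence \(Y\) is smooth, and
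\(\Omega(\pi,\Delta)\simeq\Omega_Y\) for \(\Delta=(1-1/m)D\).

We use two classical facts about a projective manifold \(Y\). First, \(Y\) is
Kobayashi-hyperbolic if every holomorphic map \(f\colon\C\to Y\) is
constant~\cite{Bro78}. Second, for such a map and for \(A\) ample, every
global section of \(S^N\Omega_Y\otimes A^{-1}\) vanishes on
\(f'\)~\cite{Nog77,Dem97}. The induction below follows~\cite{DR24}.

\begin{theoC}
For \(k\), \(m\) and \(\Ar\) as in Theorem~B, the Fermat cover \(Y\) is
Kobayashi-hyperbolic.
\end{theoC}

\begin{proof}
Suppose that \(f\colon\C\to Y\) is not constant. The differentials
\(\omega_I\) of \S\ref{se:low} pull back to sections of
\(S^{m\delta}\Omega_Y\otimes\pi^*\OO(-1)\), so they all vanish on
\((\pi\circ f)'\). This forces the nonconstant curve \(\pi\circ f\) to lie in
some \(H_i\), which is absurd for \(n=1\).

For \(n\geq2\), the curve \(f\) lies in \(Y\cap(w_i=0)\), the Fermat cover of
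the normal crossing arrangement induced on \(H_i\). The dual points of this
arrangement are the projections from \([\ell_i]\) of the other dual points of
\(\Ar\). If a hypersurface of degree \(k\) contained them, the cone over it
with vertex \([\ell_i]\) would contain all the dual points of \(\Ar\). So the
assumptions hold in dimension \(n-1\), and induction gives a contradiction.
\end{proof}

\end{document}
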